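# Linear covering codes of optimal order over every finite field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\ell_q(r,R)$ be the shortest length of a $q$-ary linear code of codimension $r$ and covering radius $R$. The sphere-covering lower bound has order $Rq^{(r-R)/R}$. Upper bounds of this order in $q$ were known when $q^{r/R}$ is an integer. We prove such a bound for every prime power $q$ and every $r\ge 2R$, with an absolute constant for $r\ge 3R$. For large $r$ we obtain linear codes of covering density at most $(1+o(1))R\ln R$, uniformly in $q$.

## 1. Introduction

Let $2\le R\le r$. The *length function* $\ell_q(r,R)$ is the least size of a set $S\subseteq\mathbb F_q^r$ such that every vector is a linear combination of at most $R$ elements of $S$. Taking $S$ as the columns of a parity-check matrix shows that it is the shortest length of a linear code of codimension $r$ and covering radius $R$. It is also the least size of an $(R-1)$-saturating set in $\mathrm{PG}(r-1,q)$.

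It makes no difference whether we require radius at most $R$ or exactly $R$. Indeed, replacing the check symbols of a systematic code by zero, one at a time, changes the radius by at most one at each step and ends at radius $r$.

The *density* of such a code of length $n$ is $V_q(n,R)/q^r\ge1$, where

$$V_q(n,R)=\sum_{i\le R}\binom ni(q-1)^i\le\binom{(q-1)n+R}{R}\le\frac{((q-1)n+R)^R}{R!}.\tag{1}$$

Throughout, put
$$T=\frac{q^{r/R}}{q-1},\qquad\text{so that}\qquad q^{(r-R)/R}<T\le 2q^{(r-R)/R}.$$
By (1),
$$\ell_q(r,R)\ge (R!)^{1/R}\,T-R\ge \frac Re\,T-R.\tag{2}$$

### The problem

The question is whether (2) has the right order. Denaux [7, Section 5] states it as follows.

> Find $c$, independent of $q$ and preferably also of $r$ and $R$, such that $\ell_q(r,R)\le cR\,q^{(r-R)/R}$.

Davydov, Giulietti, Marcugini and Pambianco [4] had posed the version for fixed $R$ and all large $r$ (their Open Problem 2). They also asked for codes of radius $R$ and density $O(q)$ at all large lengths (their Open Problem 1). They solved both when $q$ is an $R$-th power.

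### Best previous results

**Order in $q$.** The order $q^{(r-R)/R}$ was known when $R\mid r$ and, more generally, when $q$ is an $(R/\gcd(r,R))$-th power [4, 7]. These are exactly the cases where $q^{r/R}$ is an integer. For $R$-th powers, Denaux [7] obtains the leading coefficient $R(R+1)/2$. For $r=R+1$ and large $R$-th powers, the coefficient $2R-1$ is given in [2].

**Arbitrary fields.** For $r\equiv1\pmod R$, the best bounds had order $q^{(r-R)/R}(\ln q)^{1/R}$. See Nagy [10] for $R=2$, and Davydov, Marcugini and Pambianco [5] for $R\ge3$. The latter paper records the general problem as open. Over prime fields, the optimal order was not known for any pair $(r,R)$ with $R\nmid r$.

**Dependence on $R$.** Green [8, Problem 40] asks about the least asymptotic density $f(R)$ of binary linear codes of radius $R$. Direct sums of Hamming codes give $f(R)\le R^R/R!$. The current records for small radii include $f(2)<1.27002$ and $f(3)\le1.35935$ [6], but the general bounds known to us are exponential in $R$. For codes that need not be linear, Krivelevich, Sudakov and Vu [9] obtain density $(e+o(1))R\ln R$ at all large lengths.

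### New results

**Theorem 1.** *Let $q$ be any prime power and let $R\ge2$.*

- *(a) If $r\ge3R$, then $\ell_q(r,R)\le168\,R\,T$.*
- *(b) If $2R\le r<3R$, then $\ell_q(r,R)\le1026\,R^5\,T$.*
- *(c) If $R=2$ and $r\ge4$, then $\ell_q(r,2)\le34\,T$.*

Thus Denaux's problem has a positive answer for all $r\ge2R$. For $r\ge3R$ its strongest form holds, with $c=336$. Open Problem 2 of [4] is solved over every finite field. For example, every $\mathrm{PG}(N,q)$ with $N\ge3$ contains a set of at most $68\,q^{(N-1)/2}$ points whose secants cover the space.

**Theorem 2.** *Let $q$ be any prime power, let $R\ge3$, and let $r\ge R^2(4+14\log_qR)$. There is a $q$-ary linear code of codimension $r$, covering radius $R$ and density at most*
$$R(\ln R+\ln\ln R+26).$$
*Moreover, uniformly in this range of $q$ and $r$,*
$$\ell_q(r,R)=\Bigl(1+O\Bigl(\frac{\ln R}R\Bigr)\Bigr)\frac Re\,T .$$

So in large codimension the constant $1/e$ in (2) is asymptotically sharp as $R\to\infty$. Taking $q=2$ gives $f(R)\le(1+o(1))R\ln R$.

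**Corollary 3.** *For every prime power $q$, every $R\ge2$ and every sufficiently large $n$, there is a $q$-ary linear code of length $n$, covering radius $R$ and density $O(qR\ln R)$. The implied constant is absolute.*

This solves Open Problem 1 of [4] over every finite field. We have not optimised the numerical constants.

### Method

Our construction resembles that of Bartoli, Cossidente, Marino and Pavese [2, Section 2]. They obtain a cutting blocking set by gluing three translates of a subgeometry under a Singer cycle. The last translate is chosen by counting, so that it avoids the lines on which the first two fail.

We also glue translates chosen by counting, with the Singer cycle $\mathbb F_q^*$ acting on $\mathbb F_q$. We translate a box of digits, which exists in every field and at every scale. Each new translate then removes half of the remaining failures. Our bound on the number of translates needed is about $\log_2q$ in the worst case, but only two on average.

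The main new step is Lemma 6, an exchange of two coordinates that lets us pay the average cost rather than the worst one.

A *cone* is a nonempty subset of a vector space that is closed under multiplication by all scalars. If cones $X_1,\dots,X_R$ satisfy $X_1+\dots+X_R=\mathbb F_q^r$, then choosing one representative of each of their projective points gives
$$\ell_q(r,R)\le\frac{|X_1|+\dots+|X_R|}{q-1}.\tag{3}$$

## 2. Singer translates of a box

The first lemma uses the standard averaging of additive energy over dilates.

**Lemma 4.** *For each real $u\ge1$ there is a set $D(u)\subseteq\mathbb F_q$, with $0\in D(u)$ and $|D(u)|\le3u$, such that the following holds. If $u,v\ge 1$ and $uv\ge2q$, then $D(u)+zD(v)=\mathbb F_q$ for at least half of all $z\in\mathbb F_q^*$.*

*Proof.* For $u\ge q$ take $D(u)=\mathbb F_q$. The assertion is then trivial when $u\ge q$ or $v\ge q$, so assume $u,v<q$.

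Let $\omega_0,\omega_1,\dots$ be a basis of $\mathbb F_q$ over its prime field $\mathbb F_p$. Choose $j$ with $p^j\le u<p^{j+1}$, and put $t=\lceil u/p^j\rceil\le p$. Define
$$P(u)=\langle\omega_0,\dots,\omega_{j-1}\rangle_{\mathbb F_p}+\{0,1,\dots,t-1\}\,\omega_j,\qquad D(u)=P(u)+P(u).$$
Then $|P(u)|=tp^j\ge u$ and $|D(u)|\le(2t-1)p^j\le3u$.

Write $a=|P(u)|$, $b=|P(v)|$ and $M=ab\ge2q$. For $z\ne0$, let $\nu(z)$ count the solutions of
$$x+zy=x'+zy',\qquad x,x'\in P(u),\quad y,y'\in P(v).$$
There are $M$ solutions with $(x,y)=(x',y')$. Every other solution has $x\ne x'$ and $y\ne y'$, and so determines $z$. Hence the mean of $\nu$ over $\mathbb F_q^*$ is
$$M+\frac{M(a-1)(b-1)}{q-1}\le M+\frac{M^2}q .$$

Put $C_z=P(u)+zP(v)$. By Cauchy–Schwarz, $\nu(z)\ge M^2/|C_z|$. So $\nu(z)-M^2/q$ is nonnegative and has mean at most $M$. It is at least $M^2/q\ge2M$ whenever $|C_z|\le q/2$.

By Markov's inequality, $|C_z|>q/2$ for at least half of all $z$. For these $z$, the sets $C_z$ and $w-C_z$ meet for every $w\in\mathbb F_q$. Thus $D(u)+zD(v)=C_z+C_z=\mathbb F_q$. ∎

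**Lemma 5.** *Let $0\le\theta\le1$. There are subsets $B$ and $A_1\subseteq A_2\subseteq\cdots$ of $\mathbb F_q$, all containing $0$, with*
$$|B|\le3q^{1-\theta},\qquad|A_k|\le6k\,q^\theta,$$
*such that the sets $Z_k=\{z\in\mathbb F_q^*:A_k+zB\ne\mathbb F_q\}$ satisfy $|Z_k|\le2^{-k}(q-1)$.*

*Proof.* Put $A=D(2q^\theta)$ and $B=D(q^{1-\theta})$. Let $G$ be the set of $z\in\mathbb F_q^*$ with $A+zB=\mathbb F_q$. By Lemma 4, $|G|\ge(q-1)/2$. For $g\ne0$ and $z\in gG$ we have $gA+zB=\mathbb F_q$.

Start with $A_0=\varnothing$ and $Z_0=\mathbb F_q^*$. By averaging over $\mathbb F_q^*$, some translate $g_kG$ contains at least half of $Z_{k-1}$. Put $A_k=A_{k-1}\cup g_kA$. Then $Z_k\subseteq Z_{k-1}\setminus g_kG$. ∎

Define the *level* $\lambda(z)$ of $z\in\mathbb F_q^*$ to be the least $k$ with $z\notin Z_k$. Then $A_k+zB=\mathbb F_q$ for all $k\ge\lambda(z)$, and
$$\sum_{z\ne0}\lambda(z)=\sum_{k\ge0}|Z_k|\le2(q-1).\tag{4}$$

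## 3. Splitting a space into cones of prescribed sizes

**Lemma 6 (exchange lemma).** *Let $0\le\theta\le1$. There are a cone $Y\subseteq\mathbb F_q\times\mathbb F_q^3$ and a set $H\subseteq\mathbb F_q^3$ with*
$$|Y|\le28q^{2+\theta},\qquad|H|\le6q^{1-\theta},$$
*such that every vector of $\mathbb F_q\times\mathbb F_q^3$ lies in $Y+(0,t'h)$ for some $t'\in\mathbb F_q$ and $h\in H$.*

*Proof.* Take $B$, $A_k$ and $\lambda$ from Section 2. Define
$$\begin{aligned}
Y'&=\{(t,u,w):tu=0\}\ \cup\ \{(t,u,ta):tu\ne0,\ a\in A_{\lambda(u/t)}\},\\
Y&=\{(t,u,0,w),\ (t,0,u,w):(t,u,w)\in Y'\},\\
H&=\{(1,0,b),\ (0,1,b):b\in B\}.
\end{aligned}$$
Both $Y'$ and $Y$ are cones. By (4),
$$|Y'|\le2q^2+(q-1)\sum_{z\ne0}6\lambda(z)q^\theta\le14q^{2+\theta}.$$
The size bounds follow.

Now take any $(t,u,v,w)$. The construction is symmetric in the two middle coordinates. If $tu=0$, then
$$(t,u,v,w)=(t,u,0,w)+v(0,0,1,0)$$
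is a decomposition of the required form. The case $tv=0$ is symmetric.

Otherwise we may assume, by symmetry, that $\lambda(v/t)\le\lambda(u/t)=k$. Then $w/t=a+(v/t)b$ for some $a\in A_k$ and $b\in B$. Therefore
$$(t,u,v,w)=(t,u,0,ta)+v(0,0,1,b),$$
and the first summand lies in $Y$. ∎

The first summand always keeps the coordinate of higher level. A large set $A_k$ is therefore used only together with a rare ratio $u/t$. This is what removes the logarithm.

We now chain copies of Lemma 6.

**Proposition 7.** *Let $R\ge2$, and let $\alpha_1,\dots,\alpha_R$ be reals whose sum is an integer $r$. Suppose $\alpha_1,\alpha_R\ge2$, and $\alpha_i\ge3$ for $1<i<R$. Then there are cones with $X_1+\dots+X_R=\mathbb F_q^r$ and*
$$|X_1|\le28q^{\alpha_1},\qquad|X_i|\le168q^{\alpha_i}\quad(1<i<R),\qquad|X_R|\le6q^{\alpha_R}.$$

*Proof.* Write $\alpha_1+\dots+\alpha_i=n_i+\theta_i$, with $n_i$ an integer and $0\le\theta_i<1$. Decompose
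$$\mathbb F_q^r=\langle h_0\rangle\oplus U_1\oplus\dots\oplus U_{R-1}\oplus W_1\oplus\dots\oplus W_R,$$
where $h_0\neq0$, each $U_i$ has dimension $3$, and
$$\dim W_1=n_1-2,\qquad\dim W_i=n_i-n_{i-1}-3\quad(1<i<R),\qquad\dim W_R=r-n_{R-1}-2.$$
These numbers are nonnegative, and the dimensions of all the summands add up to $r$.

For $1\le i<R$, take $Y_i\subseteq\mathbb F_q\times U_i$ and $H_i\subseteq U_i$ from Lemma 6 with $\theta=\theta_i$. Put $H_0=\{h_0\}$, and define the cones
$$\begin{aligned}
X_i&=\{th+y+w:\ h\in H_{i-1},\ (t,y)\in Y_i,\ w\in W_i\}\qquad(i<R),\\
X_R&=\{th+w:\ h\in H_{R-1},\ t\in\mathbb F_q,\ w\in W_R\}.
\end{aligned}$$
For $1<i<R$,
$$|X_i|\le6q^{1-\theta_{i-1}}\cdot28q^{2+\theta_i}\cdot q^{n_i-n_{i-1}-3}=168q^{\alpha_i}.$$
Similarly,
$$|X_1|\le28q^{2+\theta_1}q^{n_1-2}=28q^{\alpha_1},\qquad|X_R|\le6q^{1-\theta_{R-1}}\cdot q\cdot q^{r-n_{R-1}-2}=6q^{\alpha_R}.$$

Take any vector $x=t_0h_0+\sum u_i+\sum w_i$, with $u_i\in U_i$ and $w_i\in W_i$. For $i=1,\dots,R-1$ in turn, apply Lemma 6 to $(t_{i-1},u_i)$. This gives
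$$u_i=y_i+t_ih_i,\qquad(t_{i-1},y_i)\in Y_i,\quad t_i\in\mathbb F_q,\quad h_i\in H_i.$$
Hence
$$x=\sum_{i<R}(t_{i-1}h_{i-1}+y_i+w_i)+(t_{R-1}h_{R-1}+w_R)\in X_1+\dots+X_R.\qquad∎$$

**Proof of Theorem 1(a) and (c).** Take every $\alpha_i=r/R$ in Proposition 7 and apply (3). ∎

## 4. Proof of Theorem 1(b)

For $r=2R$, apply (3) to $R$ independent two-dimensional subspaces. Now assume $r\ge2R+1$. We make one global exchange, in which the worst pair of coordinates pays for all the others.

**A layout for each $k$.** Let $k\ge0$ be an integer with $2^k\le q$. Put
$$\kappa=k\log_q2\in[0,1],\qquad\alpha=(r-\kappa)/R\ge2.$$
Divide the real interval $[\kappa,r]$ into *cells*. The cell $[\kappa,2]$ carries coordinates $1$ and $2$. For $3\le j\le r$, the cell $[j-1,j]$ carries coordinate $j$.

Also divide $[\kappa,r]$ into consecutive closed intervals $I_1,\dots,I_R$ of length $\alpha$. A coordinate is *private to $i$* if its cell is contained in $I_i$. Since $\alpha\ge2$, coordinates $1$ and $2$ are private to $1$, and every $i$ has a private coordinate. Every remaining coordinate is *shared* by two consecutive indices $i,i+1$. Each such pair shares at most one coordinate.

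For a coordinate shared by $i$ and $i+1$, let $\theta$ be the length of the part of its cell in $I_i$. Attach to this coordinate the sets $A=A_{k+R}$, $B$ and $Z_{k+R}$ given by Lemma 5 for this $\theta$. Let $E_{k+1}$ be the union of the attached sets $Z_{k+R}$ over all shared coordinates. Then
$$|E_{k+1}|\le(R-1)2^{-k-R}(q-1)\le2^{-k-1}(q-1).\tag{5}$$
In particular, $E_{k+1}$ is empty for the largest allowed $k$.

**The cones.** Let $X_{k,i}$ consist of the vectors $x$ that are supported on the private and shared coordinates of $i$ and satisfy one of the following two conditions.

1. All private coordinates of $i$ are zero.
2. Some private coordinate of $i$ is nonzero. Writing $h$ for the value of the first such coordinate, we require that:
   - the coordinate shared with $i+1$, if any, lies in $hA$, for its attached set $A$;
   - the coordinate shared with $i-1$, if any, lies in $hB$, for its attached set $B$;
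   - if $i=1$ and $k\ge1$, then $x_1\ne0$ and $x_2/x_1\in E_k$.

This set is a cone. It contains at most $q^2\le q^\alpha$ vectors of the first kind.

For vectors of the second kind, a private cell of length $l$ allows at most $q^l$ values. For the cell $[\kappa,2]$ with $k\ge1$, this holds because (5) gives $q|E_k|\le q^{2-\kappa}$. A shared cell that meets $I_i$ in length $l$ allows at most $6(k+R)q^l$ values at the right end of $I_i$, and at most $3q^l$ at the left end. These lengths sum to $\alpha$. Therefore
$$|X_{k,i}|\le19(k+R)q^\alpha=19(k+R)2^{-k/R}q^{r/R}.\tag{6}$$

**Covering.** For each ordered pair $a\ne b$, fix a coordinate permutation that moves positions $a,b$ to positions $1,2$. For $(a,b)=(1,2)$, use the identity.

Given $x\in\mathbb F_q^r$, put
$$\rho(x)=\{x_b/x_a:\ a\ne b,\ x_ax_b\ne0\}.$$
This set is unchanged by coordinate permutations. Let $k\ge0$ be least such that $\rho(x)\cap E_{k+1}=\varnothing$. If $k\ge1$, then $\rho(x)$ meets $E_k$. In that case, after one of the fixed permutations, we may assume that $x_1\ne0$ and $x_2/x_1\in E_k$.

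We claim that $x\in X_{k,1}+\dots+X_{k,R}$. Give the $i$-th summand the entries of $x$ in the coordinates private to $i$. Let $h_i$ be the first nonzero one of these, if it exists. Now consider a coordinate $j$ shared by $i$ and $i+1$.

- If $h_i$ and $h_{i+1}$ both exist, then $h_{i+1}/h_i\notin E_{k+1}$. Hence $h_iA+h_{i+1}B=\mathbb F_q$, and we split $x_j$ accordingly.
- Otherwise, give $x_j$ to one of the two summands whose private coordinates all vanish, and give $0$ to the other. This is allowed because $0\in A\cap B$.

This proves the claim.

Take representatives of the points of all the cones $X_{k,i}$ and of their preimages under the fixed permutations. By (6),
$$\ell_q(r,R)\le19\,r^2R\,T\sum_{k\ge0}(k+R)2^{-k/R}.$$
Grouping $R$ consecutive terms at a time bounds the sum by $R^2\sum_{j\ge0}(j+2)2^{-j}=6R^2$. Since $r<3R$, we obtain $\ell_q(r,R)\le114r^2R^3T\le1026R^5T$. ∎

## 5. Proof of Theorem 2

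We cover most of a small space at random, lift this partial cover, and cover the remainder using Proposition 7. Repairing a random partial cover on additional coordinates is the strategy used for unrestricted codes in [9]. The lift is Davydov's $q^m$-concatenation [3], as described in [4]. Proposition 7 makes the repair possible for linear codes with no loss depending on $q$.

We use Janson's inequality [1, Theorem 8.1.1] in the following form. Let $S$ contain each element of a finite set independently with probability $\pi$, and let $\mathcal F$ be a family of subsets. Put
$$\mu'=\sum_{F\in\mathcal F}\pi^{|F|},\qquad\Delta=\sum_{F\ne F',\ F\cap F'\ne\varnothing}\pi^{|F\cup F'|},$$
where the second sum is over ordered pairs from $\mathcal F$. Then $S$ contains no member of $\mathcal F$ with probability at most $e^{-\mu'+\Delta/2}$.

Fix $R\ge3$, and put
$$L=\ln R,\qquad\mu=R(L+\ln L+8).$$
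Since $1<L\le R/e$, we have $\mu\le10RL\le4R^2$.

**Lemma 8.** *Let $d$ be an integer with $q^{d/R}\ge qR^{10}$, and put $m=(\mu R!)^{1/R}q^{d/R}/(q-1)$. There are a set $S\subseteq\mathbb F_q^d$ and a cone $E\subseteq\mathbb F_q^d$ with*
$$|S|\le(1+R^{-2})m,\qquad|E|\le16e^{-\mu}q^d,$$
*such that every vector outside $E$ is a linear combination of $R$ distinct elements of $S$ with all coefficients nonzero.*

*Proof.* We have $m\ge R^{10}$ and $q^{d-R}\ge R^{10R}\ge e^\mu$. Put $\pi=m(q-1)/q^d$. Then
$$\pi^R=\mu R!\,q^{-d(R-1)}\le1.$$
Let $S$ contain each point of $\mathrm{PG}(d-1,q)$ independently with probability $\pi$. At the end we replace each point by a representative vector.

For $v\ne0$, let $\mathcal F_v$ be the family of independent $R$-sets of points that have nonzero representatives summing to $v$. These representatives are unique. Let $E$ consist of $0$ and all $v\ne0$ for which $S$ contains no member of $\mathcal F_v$. Then $E$ is a cone, and every vector outside $E$ has the required representation.

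Fix $v\ne0$. Ordered members of $\mathcal F_v$ correspond to independent tuples $(v_1,\dots,v_R)$ with sum $v$. These correspond in turn to tuples $(v_1,\dots,v_{R-1})$ for which $v,v_1,\dots,v_{R-1}$ are independent. Hence
$$\mu'=\frac{\pi^R}{R!}\prod_{i=1}^{R-1}(q^d-q^i)=\mu\prod_{i=1}^{R-1}(1-q^{i-d}).$$
It follows that $\mu\ge\mu'\ge\mu(1-q^{R-d})\ge\mu-1$.

Let $J$ be a set of $j$ points, where $1\le j<R$. To specify an ordered extension of $J$ to a member of $\mathcal F_v$, choose representatives for $J$ and then $R-j-1$ further vectors. The last vector is determined. Thus
$$\sum_{F'\in\mathcal F_v,\ F'\supseteq J}\pi^{R-j}\le\frac{(q-1)^jq^{d(R-j-1)}}{(R-j)!}\,\pi^{R-j}=\frac{\mu R!}{(R-j)!\,m^j}\le\mu\Bigl(\frac Rm\Bigr)^j.$$
Consequently
$$\Delta\le\mu^2\sum_{j\ge1}\binom Rj\Bigl(\frac Rm\Bigr)^j\le\frac{2\mu^2R^2}m\le\frac{32}{R^4}<1.$$

Janson's inequality gives $\Pr(v\in E)\le e^{2-\mu}$. By Markov's inequality, with probability at least $1/2$ we have
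$$|E|\le1+2e^{2-\mu}q^d\le16e^{-\mu}q^d.$$
The mean and variance of $|S|$ are both at most $m$. By Chebyshev's inequality,
$$\Pr\bigl(|S|>(1+R^{-2})m\bigr)\le R^4/m<1/2.$$
So some choice of $S$ satisfies both bounds. ∎

**Parameters.** Choose $d\equiv r\pmod R$ with
$$R(1+10\log_qR)\le d<R(2+10\log_qR).$$
Since $R\ge3$,
$$(R+1)d+3R\le\tfrac43R^2(2+10\log_qR)+R^2\le r.$$
Hence $r=d+Rk$ for an integer $k\ge d+3$. Put $Q=q^k$, and identify $\mathbb F_q^r$ with $\mathbb F_q^d\times\mathbb F_Q^R$. Take $S$ and $E$ from Lemma 8.

**The lift.** Since $|S|\le q^d\le Q$, we may choose distinct elements $\beta_s\in\mathbb F_Q$ for $s\in S$. Take the $Q|S|$ vectors
$$(s;\ \xi,\ \beta_s\xi,\ \dots,\ \beta_s^{R-1}\xi),\qquad s\in S,\quad\xi\in\mathbb F_Q.$$

Suppose $v\notin E$. Write $v=\sum_{i=1}^Rc_is_i$, with distinct $s_i\in S$ and $c_i\in\mathbb F_q^*$. For any $w=(w_0,\dots,w_{R-1})\in\mathbb F_Q^R$, the Vandermonde system
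$$\sum_{i=1}^Rc_i\beta_{s_i}^{\,j}\xi_i=w_j\qquad(0\le j<R)$$
has a solution. So $(v;w)$ is a linear combination of $R$ lifted vectors.

**The repair.** It remains to cover $E\times\mathbb F_Q^R$. Write $|E|=q^\delta$, where $0\le\delta\le d$, and put $\alpha=k+\delta/R$. Apply Proposition 7 to $\mathbb F_Q^R\cong\mathbb F_q^{Rk}$ with
$$\alpha_1=\alpha-\delta,\qquad\alpha_2=\dots=\alpha_R=\alpha.$$
These exponents are at least $k-d\ge3$, and their sum is $Rk$. The $R$ cones
$$E\times X_1,\quad\{0\}\times X_2,\quad\dots,\quad\{0\}\times X_R$$
have sum $E\times\mathbb F_Q^R$, and each has size at most $168q^\alpha$. Moreover,
$$q^\alpha=(|E|q^{Rk})^{1/R}\le16^{1/3}e^{-\mu/R}q^{r/R}=\frac{16^{1/3}e^{-8}}{RL}\,q^{r/R}.$$
Since $168\cdot16^{1/3}e^{-8}<0.15$, these cones contain at most $0.15\,T/L$ projective points in total.

**Length and density.** Let $n$ be the total number of vectors used in the lift and the repair. Put
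$$\Lambda=(\mu R!)^{1/R}q^{r/R}.$$
Then $\Lambda\ge(R/e)q^{r/R}$ and $\Lambda\ge R^{10}$. Using $L\le R/e$, we get
$$(q-1)n+R\le\Lambda\Bigl(1+R^{-2}+\frac{0.15\,e}{RL}+R^{-9}\Bigr)\le\Lambda\Bigl(1+\frac1{RL}\Bigr).\tag{7}$$
By (1), the density is at most
$$\mu\Bigl(1+\frac1{RL}\Bigr)^R\le\mu e^{1/L}\le\mu+\frac{2\mu}L\le R(L+\ln L+26).$$
The last step uses $\mu/(RL)\le1+1/e+8/\ln3<9$.

Finally, Stirling's formula shows that $(R!)^{1/R}$ and $(\mu R!)^{1/R}$ both equal $(R/e)(1+O(L/R))$. The asymptotic formula for $\ell_q(r,R)$ now follows from (2) and (7). ∎

**Proof of Corollary 3.** Given $n$, let $r$ be the largest integer with $\ell_q(r,R)\le n$. Then $r\to\infty$ as $n\to\infty$. Add arbitrary columns to a shortest parity-check matrix to reach length $n$, and make the radius exactly $R$ as in Section 1. Since $n<\ell_q(r+1,R)$, the density of the resulting code is at most
$$q\cdot\frac{V_q(\ell_q(r+1,R),R)}{q^{r+1}}.$$
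For $R\ge3$ and large $r$, Theorem 2 bounds the fraction by $R(\ln R+\ln\ln R+26)$. For $R=2$, Theorem 1(c) and (1) bound it by $600$. ∎

## 6. What remains open

For each radius $R$, Theorem 1 determines the order of $\ell_q(r,R)$ in $q$ except for the $R-1$ codimensions with $R<r<2R$. These include the case of saturating sets in the plane $\mathrm{PG}(2,q)$. For $2R<r<3R$, we do not know whether the constant in Denaux's problem can be independent of $R$. Theorem 2 gives a near-linear upper bound for $f(R)$, but does not decide Green's question of whether $f(R)\to\infty$.
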